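\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
{\bf \Large Canonical models for polynomials\\[4pt]
whose Newton polytope is a simplex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent Let $K$ be a field of characteristic $0$. Shpilrain and Yu
considered two-variable polynomials with a triangular Newton polygon,
where neither exponent at the vertices divides the other, and proved that
equivalent polynomials of this kind have the same degree. We prove a
stronger theorem in any number of variables. We classify, up to an arbitrary
(tame or wild) automorphism of $K[x_1,\dots,x_n]$, the polynomials whose
Newton polytope is a simplex with vertices
$1,x_1^{a_1},\dots,x_n^{a_n}$, under an arithmetic condition on the $a_i$.
All the $a_i$ are invariants, every equivalence is triangular, and there is a
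canonical model, unique up to scaling the variables. For $n\le 3$ the
condition is that no $a_i$ divides another, which is best possible. For
every $n$ it holds for a set of exponents of density one.
No nondegeneracy of the polynomials is assumed.
\end{abstract}

\bigskip

\noindent {\bf 1. Introduction}
\bigskip

Throughout, $K$ is a field of characteristic $0$. Two polynomials of
$K[x_1,\dots,x_n]$ are {\it equivalent} if a $K$-automorphism takes one to
the other. For a tuple $a=(a_1,\dots,a_n)$ of positive numbers, let $\deg_a$
be the weighted degree in which $x_i$ has weight $1/a_i$. If the $a_i$ are
integers, we say that $p$ has {\it type} $a$ when $\deg_a p\le 1$ and each of
$x_1^{a_1},\dots,x_n^{a_n}$ occurs in $p$ with a nonzero coefficient. Thus
the Newton polytope of $p$ (with the origin adjoined) is a simplex.

Shpilrain and Yu \cite[Theorem 1.1]{SY} proved that if polynomials of types
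$(a_1,a_2)$ and $(b_1,b_2)$ are equivalent, and in each pair neither entry
divides the other, then $\max(a_1,a_2)=\max(b_1,b_2)$. (We read their theorem
with both vertex coefficients nonzero, so that a polynomial determines its
exponents.)

Call an entry of a tuple {\it essential} if it does not divide the least
common multiple of the other entries. Call $a$ {\it admissible} if no entry
divides another and every subtuple of length at least $4$ has at least two
entries that are essential in it. So $a$ is admissible in each of these
cases:
\smallskip

\noindent -- $n\le 3$ and no entry divides another;

\noindent -- $n$ is arbitrary, no entry divides another, and at most two
entries are inessential.
\smallskip

\noindent The second case covers almost all tuples. Indeed, an inessential
entry divides the product of the others, so by the divisor bound only
$O(N^{n-1+\varepsilon})$ of the $N^n$ tuples with entries at most $N$ have
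one.

After permuting the variables, we always write an admissible tuple in
increasing order. Let $T_a$ be the set of triangular automorphisms
\begin{equation}
x_i\to\lambda_i x_i+g_i(x_{i+1},\dots,x_n),\qquad
\lambda_i\in K^\ast,\quad \deg_a g_i\le 1/a_i .
\end{equation}
Our main result is the following
\medskip

\noindent {\bf Theorem 1.1.} Let $p,q\in K[x_1,\dots,x_n]$ have admissible
types $a$ and $b$. If an automorphism $\alpha$ of $K[x_1,\dots,x_n]$ takes
$p$ to $q$, then $a=b$ and $\alpha\in T_a$.
\medskip

For $n\le 3$, no further type can be allowed. If $a_j=ka_i$ with $i\ne j$,
then $(x_i+x_j^k)^{a_i}+\sum_{l\ne i,j}x_l^{a_l}$ has type $a$, and it is
equivalent to the same expression with any other $k\ge1$.

Theorem 1.1 leads to a complete classification. Call a polynomial $p$ of
type $a$ {\it reduced} if, for every $i$, the polynomial
$p(0,\dots,0,x_i,\dots,x_n)$ has no term of degree $a_i-1$ in $x_i$.
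\medskip

\noindent {\bf Theorem 1.2.} Let $a$ be admissible.
\smallskip

\noindent {\bf (a)} Every polynomial of type $a$ is taken to a reduced one by
$n$ explicit elementary automorphisms.
\smallskip

\noindent {\bf (b)} An automorphism that takes one reduced polynomial of type
$a$ to another has the form $x_i\to\lambda_ix_i$, $i=1,\dots,n$.
\smallskip

\noindent {\bf (c)} The stabilizer in $Aut(K[x_1,\dots,x_n])$ of a polynomial
of type $a$ is a finite abelian group of order dividing $a_1\cdots a_n$.
\medskip

In (b), the coefficients of $x_i^{a_i}$ determine $\lambda_i^{a_i}$. Testing
equivalence therefore comes down to extracting roots in $K$ and comparing
coefficients.

In two variables, the equivalence problem has been solved for all polynomials
since \cite{SY} appeared, by Wightwick \cite{W} (see also \cite{NW}) and by
Makar-Limanov, Shpilrain and Yu \cite{MSY}. The point of our results is
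therefore the case $n\ge3$. The two-variable solutions rely on the
Jung--van der Kulk theorem, whose analogue for $n=3$ is false \cite{SU}. For
general $n$, it is known that the exponents of a Pham--Brieskorn polynomial
$\sum x_i^{a_i}$ can be recovered from its singularity \cite{YS} or from its
zero set \cite{HU}. The polynomials in Theorem 1.1 may have smooth zero sets,
and their leading forms may have non-isolated singularities or multiple
factors.

The theorem of Shpilrain and Yu comes from the fact that their polynomials
have least degree in their orbits \cite[Proposition 3.1]{SY}. This fails in
three variables.
\medskip

\noindent {\bf Example.} Let $f=z^6-\frac12z^5-\frac18z^4$. The automorphism
$x\to x+f$, $y\to y+z^4$, $z\to z$ takes $x^2-y^3+z^{11}$ to
$$x^2+2xf-y^3-3y^2z^4-3yz^8+\tfrac18z^9+\tfrac1{64}z^8,$$
which has degree $9$.
\medskip

What holds in every dimension is that the Newton simplex is the
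lexicographically smallest one over all coordinate systems. In the next
statement, nothing is assumed about the shape of $\alpha(p)$.
\medskip

\noindent {\bf Theorem 1.3.} Let $p$ have admissible type $a$, and let
$\alpha$ be any automorphism of $K[x_1,\dots,x_n]$.
\smallskip

\noindent {\bf (a)} The degree of $\alpha(p)$ in each variable is at least
$a_1$.
\smallskip

\noindent {\bf (b)} Let $0<b_1\le\dots\le b_n$ be real numbers with
$\deg_b\alpha(p)\le1$. Then either $a_i<b_i$ at the first place where $a$ and
$b$ differ, or else $a=b$ and $\alpha\in T_a$.
\medskip

In particular, by (a), if a coordinate of $K[x,y,z]$, tame or wild, has type
$(a_1,a_2,a_3)$, then one of the $a_i$ divides another.

As an application, we extend \cite[Theorem 1.4]{SY}, which concerns plane
curves, to hypersurfaces.
\medskip

\noindent {\bf Theorem 1.4.} Let $n,N\ge2$, and let
$\ell_1,\dots,\ell_{n-1}$ be distinct primes not dividing $N$. The smooth
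irreducible hypersurface
$$x_n+x_n^N=x_1^{\ell_1}+\dots+x_{n-1}^{\ell_{n-1}}$$
has at least as many embeddings in ${\mathbf C}^n$ with pairwise inequivalent
images as $N$ has divisors smaller than $N$.
\medskip

Inequivalent embeddings of hypersurfaces were constructed in \cite{SY2},
where they are told apart by the number of zeros of the gradient. That number
is the same for all the embeddings used here.
\smallskip

We now describe the method. Instead of factoring an automorphism, we study the
partial derivatives in the new coordinates. These are locally nilpotent
derivations, and so are their leading parts; this way of studying Newton
polytopes is due to Hadas and Makar-Limanov (see \cite{DHM}). The main step,
in Section 2, is that a polynomial of admissible type $a$ has degree at least
$a_1$ with respect to every nonzero locally nilpotent derivation. In Section
3 we show that the extremal case forces the two coordinate systems to share a
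partial derivative. A Tschirnhaus transformation then removes one variable.
The lexicographic order in Theorem 1.3 is a global counterpart of the one
used for local singularities in \cite{ATW}.

For $n\ge4$ we have not been able to remove the condition on subtuples, and
we leave the following open. The type $(4,6,10,15)$ is one of the undecided
cases.
\medskip

\noindent {\bf Problem.} Does Theorem 1.1 hold for $n\ge4$ if one only
assumes that, in each of $a$ and $b$, no entry divides another?
\medskip

It would be enough to extend Proposition 2.2 below, since the condition on
subtuples is used nowhere else.\\

\noindent {\bf 2. Weights and locally nilpotent derivations}
\bigskip

A $K$-derivation $D$ of a $K$-algebra $R$ is {\it locally nilpotent} if each
element of $R$ is killed by a power of $D$. For $r\ne0$, let $\deg_D r$ be
the largest $k$ with $D^kr\ne0$. An element $s$ with $\deg_Ds=1$ is a {\it
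local slice}. The following facts can be found in \cite{F}; part (iv) is
Miyanishi's theorem \cite{M}.
\medskip

\noindent {\bf Proposition 2.1.} Let $D\ne0$ be a locally nilpotent
derivation of a finitely generated $K$-domain $R$, with kernel $A$.
\smallskip

\noindent {\bf (i)} $\deg_D(rr')=\deg_Dr+\deg_Dr'$ for $r,r'\ne 0$. In
particular, every factor of a nonzero element of $A$ lies in $A$.
\smallskip

\noindent {\bf (ii)} Local slices exist. If $s$ is one and $h=Ds$, then
$R_h=A_h[s]$ is a polynomial ring over $A_h$, and $\deg_D$ is the degree in
$s$. In particular, $A$ has transcendence degree $\dim R-1$ over $K$.
\smallskip

\noindent {\bf (iii)} Let $R$ be ${\mathbf Z}$-graded. The homogeneous
component of $D$ of highest degree is locally nilpotent. If $D$ is
homogeneous, then $A$ is graded and there is a homogeneous local slice.
\smallskip

\noindent {\bf (iv)} If $R=K[x_1,x_2,x_3]$, then $A$ is a polynomial algebra
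in two variables over $K$.
\medskip

Let $B=K[x_1,\dots,x_n]$. Given a tuple $a$ of positive integers, put
$L={\rm lcm}(a_1,\dots,a_n)$ and grade $B$ by giving $x_i$ the weight
$w_i=L/a_i$. In this section, $\deg$ and the word ``homogeneous'' refer to
this grading; thus $\deg=L\cdot\deg_a$. We have $\gcd(w_1,\dots,w_n)=1$, and
$w_i$ divides $w_j$ exactly when $a_j$ divides $a_i$. For $n\ge2$, the entry
$a_i$ is essential exactly when
$$d_i:=\gcd(w_j : j\ne i)=L/{\rm lcm}(a_j : j\ne i)$$
is greater than $1$.

The aim of this section is to prove
\medskip

\noindent {\bf Proposition 2.2.} Let $a$ be admissible, let $P$ be a
homogeneous polynomial of type $a$, and let $D\ne0$ be a homogeneous locally
nilpotent derivation of $B$. Then $\deg_DP\ge\min_i a_i$.
\medskip

Extending the field changes neither the hypotheses nor the conclusion. For
the rest of this section, $K$ is algebraically closed, $D$ is as in
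Proposition 2.2, and $A=\ker D$.

We shall twice {\it restrict $D$ to a hypersurface}, as follows. Let $f\in A$
be homogeneous and irreducible. Write $D=f^kD'$, where $D'$ is a derivation
of $B$ with $D'(B)\not\subseteq fB$. Then $D'f=0$, so $D^m=f^{km}(D')^m$ for
all $m$. Hence $D'$ is homogeneous and locally nilpotent, and
$\deg_{D'}=\deg_D$. It induces a nonzero homogeneous locally nilpotent
derivation $D_f$ of $B/fB$, and
\begin{equation}
\deg_{D_f}(r \bmod f)\le\deg_D r\qquad\mbox{for } r\notin fB.
\end{equation}

Part (a) of the next lemma is due to Daigle, Freudenburg and Moser-Jauslin
\cite{DFM}, and (b) is a variant of another of their results. Chitayat and
Daigle \cite{CD} combined (a) with restriction to coordinate hyperplanes to
study the rigidity of Pham--Brieskorn rings; their {\it cotype} is our number
of essential entries. We include the short proof.
\medskip

\noindent {\bf Lemma 2.3.} Let $n\ge2$, and let $e$ be the greatest common
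divisor of the degrees of the nonzero homogeneous elements of $A$.
\smallskip

\noindent {\bf (a)} There is at most one $i$ such that $a_i$ is essential and
$Dx_i\ne0$.
\smallskip

\noindent {\bf (b)} There is at most one $i$ such that $e$ does not divide
$w_i$.
\smallskip

\noindent {\bf Proof.} Since $n\ge2$, we have $A\ne K$, so $e\ge1$. By
Proposition 2.1(i), one of the irreducible factors of a homogeneous local
slice is again a local slice. So we can choose an irreducible homogeneous
local slice $s$. Put $h=Ds$, and write
$$x_i=\sum_k c_{ik}s^k,\qquad c_{ik}\in A_h .$$
Each nonzero $c_{ik}$ is homogeneous of degree $w_i-k\deg s$, and this degree
is a multiple of $e$. As the $w_i$ have no common divisor, we get
$\gcd(e,\deg s)=1$. We show that, in both (a) and (b), an index $i$ of the
kind described satisfies $s\in K^\ast x_i$. This can hold for only one $i$.

(a) Suppose $d_i>1$ and $Dx_i\ne0$. By Proposition 2.1(i), no nonzero element
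of $A$ is divisible by $x_i$. So every nonzero homogeneous element of $A$
contains a monomial free of $x_i$, and its degree is divisible by $d_i$.
Hence $d_i$ divides $e$, and therefore does not divide $\deg s$. It follows
that every monomial of $s$ involves $x_i$. Since $s$ is irreducible,
$s\in K^\ast x_i$.

(b) If $e$ does not divide $w_i$, then $c_{i0}=0$. So $s$ divides $h^mx_i$ in
$B$ for some $m$. The prime $s$ does not divide $h\in A$, so it divides
$x_i$. $\Box$
\medskip

A triple, such as $(6,10,15)$, may have no essential entry, so three
variables need a different argument. In geometric terms, the next lemma
locates the base point of an affine ruling of a weighted projective plane.
Such rulings were studied in depth by Daigle and Russell \cite{DR}; we give a
direct proof of what we need.

Let $n=3$. By Proposition 2.1(iv), $A$ is a positively graded polynomial
algebra in two variables. If $A_+$ is its homogeneous maximal ideal, then
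$A_+/A_+^2$ has dimension $2$. Lifting a homogeneous basis, we get $A=K[f,g]$
with $f,g$ homogeneous of positive degrees. By Proposition 2.1(i), $f$ and
$g$ are irreducible in $B$, and they are not proportional.
\medskip

\noindent {\bf Lemma 2.4.} If $n=3$ and no $a_i$ divides another, then $f$
and $g$ both vanish on one of the coordinate axes.
\smallskip

\noindent {\bf Proof.} Let $K^\ast$ act on $K^3$ with weights $w_1,w_2,w_3$,
and let $v_1,v_2,v_3$ be the standard basis vectors. The stabilizer of $v_i$
has order $w_i$. Assume that the lemma is false. Then at each $v_i$ at least
one of $f,g$ is nonzero.

We claim that $f$ vanishes at no more than one $v_i$. Let $R=B/fB$, and let
$A'$ be the kernel of $D_f$. It is a graded domain of transcendence degree
$1$ containing the image of $g$, which is nonzero and which we again call
$g$. Consider the graded ring $A'_g$. Since $\deg g>0$, the element $g$ is
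transcendental over the degree zero part of $A'_g$. That part is therefore
algebraic over $K$, and so equals $K$. For every nonzero homogeneous
$u\in A'_g$ we now have $u^{\deg g}g^{-\deg u}\in K^\ast$, so $u$ is a unit.
Hence $A'_g=K[\tau,\tau^{-1}]$, where $\tau$ is homogeneous of least positive
degree. If $\sigma$ is a homogeneous local slice of $D_f$, then $D_f\sigma$
is a unit of $A'_g$, and Proposition 2.1(ii) gives
$$R_g=K[\tau,\tau^{-1}][\sigma].$$
Thus the surface $U=\{f=0,\ g\ne0\}$ is isomorphic to $K^\ast\times K$, with
$K^\ast$ acting by the weights $\deg\tau$ and $\deg\sigma$. The stabilizer of
a point of $U$ has order either $\deg\tau$ or $\gcd(\deg\tau,\deg\sigma)$. If
$f$ vanished at $v_i$ and $v_j$ with $i\ne j$, both points would lie in $U$,
and one of $w_i,w_j$ would divide the other. This proves the claim.

By symmetry, $g$ also vanishes at no more than one $v_i$. So there is a $k$
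with $f(v_k)\ne0$ and $g(v_k)\ne0$. Then both $f$ and $g$ contain a power of
$x_k$, so $w_k$ divides $e=\gcd(\deg f,\deg g)$. By Lemma 2.3(b), $e$ divides
$w_j$ for some $j\ne k$. Hence $w_k$ divides $w_j$, a contradiction. $\Box$
\medskip

\noindent {\bf Proof of Proposition 2.2.} We use induction on $n$; note that
a subtuple of an admissible tuple is admissible. There are three cases.
\smallskip

\noindent {\bf (1)} $n=1$. Here $D$ is a nonzero constant multiple of
$\partial/\partial x_1$, and $\deg_DP=a_1$.
\smallskip

\noindent {\bf (2)} $n=2$ or $n\ge4$. Then $a$ has at least two essential
entries, so $Dx_i=0$ for some $i$ by Lemma 2.3(a). Restrict $D$ to the
hyperplane $x_i=0$. The polynomial $P \bmod x_i$ is homogeneous, and its type
is $a$ with $a_i$ omitted. By (2) and the induction hypothesis,
$\deg_DP\ge\min_{j\ne i}a_j$.
\smallskip

\noindent {\bf (3)} $n=3$. Let $Z=\{f=g=0\}\subset K^3$. This set is stable
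under $K^\ast$ and has dimension at most $1$, so it is a finite union of
orbits. By Lemma 2.4 it contains the $x_i$-axis for some $i$. As $P$ is not
constant on this axis, $P\notin K[f,g]$. So $m=\deg_DP$ is positive.

By Proposition 2.1(ii), $K(x_1,x_2,x_3)=K(f,g)(s)$ for a local slice $s$, and
$P$ is a polynomial of degree $m$ in $s$ over $K(f,g)$. Therefore
$$\Phi=(f,g,P):K^3\to K^3$$
is a dominant morphism of degree $m$. Its fiber over $(0,0,1)$ is
$Z\cap\{P=1\}$. This fiber is finite, because $P$ is homogeneous of positive
degree and so takes the value $1$ only finitely often on each orbit. It
contains $a_i$ distinct points of the $x_i$-axis, since $P$ restricts to
$cx_i^{a_i}$ there, with $c\ne0$.

By Zariski's main theorem, a dominant morphism of degree $m$ between
irreducible normal varieties has at most $m$ isolated points in any fiber.
Hence $m\ge a_i$. $\Box$\\

\noindent {\bf 3. Proofs of Theorems 1.1--1.3}
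\bigskip

Theorem 1.1 will follow from Theorem 1.3. We begin with a property of the
automorphisms (1).
\medskip

\noindent {\bf Lemma 3.1.} Suppose no entry of $a$ divides another. Then
$T_a$ is a group, its elements preserve $\deg_a$, and they take polynomials
of type $a$ to polynomials of type $a$.
\smallskip

\noindent {\bf Proof.} An element $\alpha$ of $T_a$ does not increase
$\deg_a$, so $T_a$ is closed under composition. The formula
$\alpha^{-1}(x_i)=\lambda_i^{-1}(x_i-\alpha^{-1}(g_i))$ and descending
induction on $i$ show that $\alpha^{-1}\in T_a$. This gives the first two
assertions.

Let $p$ have type $a$. Fix $j$, and set all variables but $x_j$ equal to $0$
in the polynomials $\alpha(x_i)$. For $i\ne j$, the result has
$\deg_a<1/a_i$, because $\deg_a x_j^k=1/a_i$ would mean $a_j=ka_i$. For
$i=j$, the result is $\lambda_jx_j$ plus a constant. So $x_j^{a_j}$ is the
only monomial of $p$ that contributes to the coefficient of $x_j^{a_j}$ in
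$\alpha(p)$, and this coefficient gets multiplied by $\lambda_j^{a_j}\ne0$.
$\Box$
\medskip

\noindent {\bf Proof of Theorem 1.3.} Put $q=\alpha(p)$ and
$y_i=\alpha^{-1}(x_i)$. Then $B=K[y_1,\dots,y_n]$ and
$$p(x_1,\dots,x_n)=q(y_1,\dots,y_n).$$

Let $D\ne0$ be any locally nilpotent derivation of $B$. Grade $B$ by $\deg_a$
in the variables $x_i$. Let $\bar D$ be the highest component of $D$, let
$\delta$ be its degree, and let $P$ be the highest component of $p$. The
homogeneous component of $D^{a_1}p$ of degree $1+a_1\delta$ is
$\bar D^{a_1}P$. By Propositions 2.1(iii) and 2.2, it is nonzero. Thus
\begin{equation}
D^{a_1}p \mbox{ has a nonzero component of degree } 1+a_1\delta .
\end{equation}
Taking $D=\partial/\partial y_j$ proves part (a).

We prove (b) by induction on $n$. For $n=1$, the automorphism $\alpha$ is
affine, and the statement is clear. Let $n\ge2$, and take
$D=\partial/\partial y_1$. Since $\deg_bq\le1$, the degree of $q$ in its
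first variable is at most $b_1$. So $a_1\le b_1$ by part (a). If $a_1<b_1$,
we are done.

Suppose $a_1=b_1$. Then $\deg_bq\le1$ implies that $D^{a_1}p$ is a constant.
By (3), this constant is nonzero and $\delta=-1/a_1$. Therefore
$$\deg_a(Dx_i)\le\frac1{a_i}-\frac1{a_1}\qquad(i=1,\dots,n).$$
The right hand side is negative for $i>1$ and zero for $i=1$. Hence
$D=c\,\partial/\partial x_1$ with $c\in K^\ast$. Comparing kernels, we obtain
$$C:=K[x_2,\dots,x_n]=K[y_2,\dots,y_n].$$
In particular, $\alpha$ restricts to an automorphism of $C$.

Now consider the element $s=D^{a_1-1}p/D^{a_1}p$ of $B$. Computing it in each
of the two coordinate systems gives
\begin{equation}
s=c^{-1}\bigl(x_1+u(x_2,\dots,x_n)\bigr)=y_1+v(y_2,\dots,y_n).
\end{equation}
Here $u$ and $v$ are constant multiples of the coefficients of the
$(a_1-1)$-st power of the first variable in $p$ and $q$, respectively. So,
with $a'=(a_2,\dots,a_n)$ and $b'=(b_2,\dots,b_n)$, we have
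$$\deg_{a'}u(x_2,\dots,x_n)\le1/a_1,\qquad
\deg_{b'}v(x_2,\dots,x_n)\le1/b_1 .$$
Let $p_0\in C$ be the constant term of $p$ as an element of $B=C[s]$. By (4),
$$p_0=p\bigl(-u(x_2,\dots,x_n),x_2,\dots,x_n\bigr)
=q\bigl(-v(y_2,\dots,y_n),y_2,\dots,y_n\bigr).$$
The first expression is obtained from $p$ by applying the element
$x_1\to x_1-u$ of $T_a$ and then setting $x_1=0$. By Lemma 3.1, $p_0$ has
type $a'$. The second expression shows that $\deg_{b'}\alpha(p_0)\le1$.

We can therefore apply the induction hypothesis to $p_0$ and $\alpha|_C$. If
$a'\ne b'$, it gives the required inequality at the first place where $a$ and
$b$ differ. If $a'=b'$, it gives $\alpha|_C\in T_{a'}$. In that case
$\alpha^{-1}|_C\in T_{a'}$ too, so $v(y_2,\dots,y_n)$, written as a
polynomial in $x_2,\dots,x_n$, has $\deg_a\le1/a_1$. By (4),
$$\alpha^{-1}(x_1)=y_1=c^{-1}x_1+c^{-1}u(x_2,\dots,x_n)-v(y_2,\dots,y_n)$$
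has the form required in (1). So $\alpha^{-1}\in T_a$, and $\alpha\in T_a$.
$\Box$
\medskip

\noindent {\bf Proof of Theorem 1.1.} Theorem 1.3(b), applied to $p$ and
$\alpha$, gives $a\le b$ in the lexicographic order. Applied to $q$ and
$\alpha^{-1}$, it gives $b\le a$. Hence $a=b$, and then $\alpha\in T_a$.
$\Box$
\medskip

\noindent {\bf Proof of Theorem 1.2.} (a) For $i=1,\dots,n$ in turn, do the
following with the current polynomial $p$. Write
$$p(0,\dots,0,x_i,\dots,x_n)=c_ix_i^{a_i}
+r_i(x_{i+1},\dots,x_n)\,x_i^{a_i-1}+\cdots ,$$
and apply to $p$ the automorphism $x_i\to x_i-r_i/(a_ic_i)$, fixing the other
variables. Since $\deg_ar_i\le1/a_i$, it lies in $T_a$, so the type is
preserved. It makes the new $r_i$ zero. For $j<i$, it only performs a
substitution in $r_j$, which is already zero. After $n$ steps the polynomial
is reduced.

(b) Let $\alpha(p)=q$, where $p$ and $q$ are reduced of type $a$. By Theorem
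1.1, $\alpha$ has the form (1). The coefficient of $x_1^{a_1-1}$ in
$\alpha(p)$ is $a_1c_1\lambda_1^{a_1-1}g_1$, so $g_1=0$. Setting $x_1=0$, we
get the same situation in the variables $x_2,\dots,x_n$. Repeating the
argument gives $g_2=\dots=g_n=0$.

(c) Equivalent polynomials have conjugate stabilizers, so we may assume that
$p$ is reduced. By (b), its stabilizer consists of automorphisms
$x_i\to\lambda_ix_i$, and these must satisfy $\lambda_i^{a_i}=1$ for all $i$.
$\Box$\\

\noindent {\bf 4. Embeddings of hypersurfaces}
\bigskip

The construction below is that of \cite{SY} and \cite{SY2}. What Theorem 1.1
adds is the inequivalence in every dimension.
\medskip

\noindent {\bf Proof of Theorem 1.4.} Put
$H=x_1^{\ell_1}+\dots+x_{n-1}^{\ell_{n-1}}$. For each divisor $d<N$ of $N$,
let
$$f_d=x_n-\bigl(H-x_n^{N/d}\bigr)^d .$$
The given hypersurface is $\{f_1=0\}$. It is smooth because $x_n+x_n^N$ has
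no multiple root. We have $f_1=G-x_1^{\ell_1}$, where
$G\in{\mathbf C}[x_2,\dots,x_n]$ vanishes to order $1$ at the origin. So $G$
is not an $\ell_1$-th power, and $f_1$ is irreducible.

In the algebra
$${\mathbf C}[x_1,\dots,x_n,z]\big/
\bigl\langle z-x_n^d,\ \ x_n-H+z^{N/d}\bigr\rangle$$
we can eliminate either $z$ or $x_n$. The first choice leaves the relation
$f_1=0$. The second leaves the relation $f_d(x_1,\dots,x_{n-1},z)=0$. So
every $f_d$ is irreducible, and $\{f_d=0\}$ is isomorphic to $\{f_1=0\}$.

Up to the order of the entries, $f_d$ has type
$(d\ell_1,\dots,d\ell_{n-1},N)$. The entry $d\ell_i$ is essential, being the
only one divisible by $\ell_i$. The entry $N$ is essential, because it is
prime to all the $\ell_i$ and does not divide $d$. So these types are
admissible. The product of the entries determines $d$, so the types are
pairwise distinct.

An automorphism of ${\mathbf C}^n$ taking $\{f_d=0\}$ onto $\{f_{d'}=0\}$
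would make $f_d$ equivalent to a nonzero constant multiple of $f_{d'}$. By
Theorem 1.1, this forces $d=d'$. $\Box$
\medskip

Finally, the gradient of $f_d$ vanishes exactly where $x_1=\dots=x_{n-1}=0$
and $Nx_n^{N-1}=(-1)^d$. It thus has $N-1$ zeros for every $d$, as stated in
the Introduction.

\end{document}
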